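\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Universal measurement-based quantum computation with power-law interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weighted graph state (WGS) created by free evolution under an Ising Hamiltonian with couplings $J/r^{\alpha}$ is an efficient universal resource for measurement-based quantum computation (MBQC). On a lattice of dimension $d\geq2$, for every fall-off rate $0<\alpha<d$ and every nonzero evolution time, seven rounds of single-qubit measurements convert $\mathrm{poly}(n/\epsilon)$ qubits into an $n$-qubit two-dimensional cluster state with error $\epsilon$. Neither postselection nor control pulses are needed. For $\alpha\geq d$, the same holds once the evolution time is polynomially long. Hence arbitrary circuits can be run with fidelity arbitrarily close to unity in the long-range regime, where the best fidelities reported for individual gates were at most $0.84$. Moreover, we show that isolated Hadamard, phase and controlled-NOT gates can be made exact for every $\alpha$, and that a one-dimensional chain cannot supply cluster states efficiently for any $\alpha$.
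\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum computer need not apply any entangling gate while an algorithm is running. In measurement-based quantum computation (MBQC), the entanglement is supplied in advance, and adaptive single-qubit measurements do the rest \cite{RB,RBB}. The standard resource is the two-dimensional cluster state, which a nearest-neighbor (NN) Ising interaction generates in a single step. Another family of states is an efficient universal resource if local measurements convert it into cluster states with polynomial overhead \cite{VdN,Chen,Wei}.

Ising interactions between ions or atoms, however, typically decay as a power $r^{-\alpha}$ of the distance, and such long-range (LR) interactions generate weighted graph states (WGS) \cite{Dur}. The unwanted couplings can be removed by pulse sequences \cite{Liu,Votto}, but it is natural to ask what the uncorrected state can compute. Ghosh, Agarwal, Halder and Sen(De) \cite{Ghosh} studied this question for single gates on four or five qubits, using the measurements of the cluster-state protocol and optimized Pauli corrections. They found that the average fidelity stays above $90\%$ beyond $\alpha\approx2.8$--$2.9$ for single-qubit gates and beyond $\alpha\approx5.3$ for the controlled-NOT ($CNOT$) gate. For $\alpha\leq2$, their best values lie between $0.72$ and $0.84$, depending on the gate.

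Universality is known for certain WGS with tailored weights \cite{Gross,Kissinger}. Further, Greenberger-Horne-Zeilinger (GHZ) states can be extracted probabilistically from uniformly weighted chains \cite{Frantz}. The closest result to ours is due to Yamazaki and Takeuchi \cite{YT}, who proved universality for an arbitrarily small uniform weight on a specially designed planar graph. On the square lattice itself, their protocol succeeds with exponentially small probability. In the other direction, some systems with diagonal interactions can be simulated classically \cite{Atallah}. All these universality proofs use sparse graphs, and none applies when every qubit is coupled to every other.

In this work, we prove that the power-law WGS on a $d$-dimensional cubic lattice, $d\geq2$, is an efficient universal resource for all $0<\alpha<d$, at any fixed evolution time. On the square lattice this is the whole range $0<\alpha<2$, and for $d=3$ it contains every positive $\alpha$ below the single-qubit thresholds of Ref.~\cite{Ghosh}. Larger $\alpha$, including the dipolar and van der Waals cases, is covered at polynomially long times. The proof builds on known ideas: heralded entangling projections \cite{Frantz,YT}, parity measurements by weakly coupled probes \cite{Nemoto}, and Ising-symmetric preparation of GHZ states \cite{Zhu}. What we add is a way of making a single qubit interact with the strength of a large block, and a planar layout in which all unwanted couplings become negligible.

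The paper is organized as follows. Sec.~\ref{sec:frame} sets up the framework and two lemmas. The results on isolated gates, lattices and chains are presented in Sec.~\ref{sec:results}. Sec.~\ref{sec:noise} deals with unsharp measurements and disorder, and we conclude in Sec.~\ref{sec:conclu}. The longer proofs are in the appendices.

\section{MBQC framework with a finite fall-off rate}
\label{sec:frame}

We write $X_k,Z_k$ for the Pauli operators on site $k$, $\hat n_k=(1-Z_k)/2$, and $\iota=\sqrt{-1}$.

{\it 1. Initialization and evolution.} The $N$ qubits of a cube in $\mathbb Z^d$ start in $\ket+$ and evolve for a time $t$ under
\begin{equation}
H_\alpha=\sum_{k<l}\frac{J}{|k-l|^{\alpha}}\,\hat n_k\hat n_l ,
\end{equation}
where $|k-l|$ is the Euclidean distance. For a real function $\Phi$ of the $Z_k$, let $\ket{\Psi[\Phi]}=e^{-\iota\Phi}\ket{+}^{\otimes N}$. Up to known $z$ rotations, the WGS is $\ket{\Psi[\Phi]}$ with
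\begin{equation}
\Phi=\sum_{k<l}w_{kl}Z_kZ_l,\qquad w_{kl}=\frac{g}{|k-l|^\alpha},\qquad g=\frac{Jt}{4}>0 .
\label{eq:wgs}
\end{equation}
The choice made in Ref.~\cite{Ghosh} is $g=\pi/4$.

{\it 2. Local measurements.} A qubit is measured either along $z$ or in the basis $(\ket0+(-1)^se^{\iota\eta}\ket1)/\sqrt2$, with outcome $s\in\{0,1\}$. Known $z$ rotations are absorbed into the angle $\eta$, and an ``$X$ measurement'' refers to the frame in which they have been undone. Measuring $Z_l$ only produces known $z$ rotations on the other qubits. It therefore {\it deletes} site $l$ from Eq.~\eqref{eq:wgs}.

{\it Performance quantifier.} A state {\it yields} an $n$-qubit state $\ket\psi$ {\it with error} $\epsilon$ if adaptive measurements, followed by $z$ rotations, leave $n$ qubits whose state, averaged over all outcomes, is within trace distance $\epsilon$ of $\ket\psi$. The fidelity is then at least $1-\epsilon$. As in Ref.~\cite{Wei}, the positions of these qubits may depend on the outcomes.

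{\it Changing the couplings.} A protocol designed for one state can be run on a nearby state, and its error grows by at most the distance between the two. We call this distance the {\it cost} of the replacement. Let $\|\cdot\|_p$ be the $L^p$ norm when the $Z_k$ are independent uniform signs. From $|e^{\iota a}-e^{\iota b}|\leq|a-b|$ we obtain, for two sets of couplings $w$ and $w'$,
\begin{equation}
\big\|\ket{\Psi[\Phi]}-\ket{\Psi[\Phi']}\big\|\leq\|\Phi-\Phi'\|_2=\Big[\sum_{k<l}(w_{kl}-w'_{kl})^2\Big]^{1/2}.
\label{eq:cost}
\end{equation}
Thus, changing the couplings between two sets $S,S'$ by at most $\Delta$ each costs at most $\Delta\sqrt{|S||S'|}$. Similarly, if $|\Phi-\Phi'|\leq\epsilon_1$ except on $z$ configurations having probability $\epsilon_2$ in a state $\ket\chi$, then
\begin{equation}
\big\|(e^{-\iota\Phi}-e^{-\iota\Phi'})\ket\chi\big\|\leq\epsilon_1+2\sqrt{\epsilon_2}.
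\label{eq:cost2}
\end{equation}
By concavity, $\epsilon_2$ may be averaged over earlier outcomes.

{\it Probes.} A {\it probe} is a set $B$ of qubits, initially in $\ket+$, that enters $\Phi$ only through $ZZ$ couplings inside $B$ and a term $\varphi\sum_{l\in B}Z_l$. Here the {\it field} $\varphi$ is a function of the $Z_k$ of qubits that belong to no probe. All qubits of $B$ are measured in $X$, and the product of the eigenvalues obtained is its {\it parity}.

\begin{lemma}
\label{lem:parity}
Given the $z$ values of the other qubits, different probes have independent outcomes. The parity of $B$ has mean $\cos^{|B|}(2\varphi)$, whatever the couplings inside $B$.
\end{lemma}
\begin{proof}
For fixed $z$ values, the state is a product over the probes. The internal couplings commute with $X_B=\prod_{l\in B}X_l$, and $\bra+e^{\iota\varphi Z}Xe^{-\iota\varphi Z}\ket+=\cos2\varphi$.
\end{proof}

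We combine this with Hoeffding's inequality: the average of $T$ independent $\pm1$ variables exceeds its mean by $u$ with probability at most $e^{-Tu^2/2}$.

Call a state of a set $S$ {\it symmetric} if it is an eigenvector of $X_S$ with known eigenvalue. The state $\ket+^{\otimes|S|}$ is symmetric. This property survives tensor products, $ZZ$ couplings within $S$, and $X$ measurements on part of $S$.

\begin{lemma}
\label{lem:decode}
Let $\ket{\chi_a}$ be symmetric states of disjoint sets $S_a$, and let $o_a\in S_a$. Let $\Phi^*$ depend only on the $Z_{o_a}$, and suppose that $|\Phi-\Phi^*|\leq\epsilon_1$ except with probability $\epsilon_2$ in $\bigotimes_a\ket{\chi_a}$. Then one round of $X$ measurements on $e^{-\iota\Phi}\bigotimes_a\ket{\chi_a}$ yields $\ket{\Psi[\Phi^*]}$ on the qubits $o_a$, with error $\epsilon_1+2\sqrt{\epsilon_2}$.
\end{lemma}
\begin{proof}
Replace $\Phi$ by $\Phi^*$ using Eq.~\eqref{eq:cost2}, and measure every qubit other than the $o_a$. These measurements commute with $\Phi^*$. They reduce $\ket{\chi_a}$ to a symmetric state of $o_a$ alone, which is $\ket+$ up to a known $Z$.
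\end{proof}

\section{Effects of the fall-off rate on gates and universality}
\label{sec:results}

\subsection{Exact implementation of isolated gates}

We begin with the setting of Ref.~\cite{Ghosh}, where $Jt=\pi$ and an unknown input is written on the input sites before the evolution. NN pairs then undergo exact controlled-$Z$ gates, while any other pair acquires a factor $e^{-\iota\theta_{kl}\hat n_k\hat n_l}$ with $\theta_{kl}=\pi|k-l|^{-\alpha}$. The thresholds in $\alpha$ disappear if one uses shorter chains, adapts one measurement angle, and allows $z$ rotations as corrections for the $CNOT$ gate.

\begin{proposition}
\label{prop:gates}
For every $\alpha\geq0$, the following gates have unit average fidelity: the Hadamard gate on a two-site chain and $R_z(\theta)=e^{-\iota\theta Z/2}$ on a three-site chain, both with Pauli corrections, and the $CNOT$ gate on four sites with Pauli and $z$-rotation corrections.
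\end{proposition}

\begin{proof}
{\bf Hadamard gate.} Two sites have no LR coupling. Measuring the input in $X$ implements the gate up to $X^{s_1}$, as usual.

{\bf Phase gates, including the $T$ gate.} Measure qubit 2 in $X$ first, and let $m=(-1)^{s_2}$. This imposes $Z_1Z_3=m$, so that $\hat n_1\hat n_3=\frac{1+m}{2}\hat n_1$. Measuring qubit 1 at the angle $\eta=-\theta-\frac{1+m}2\theta_{13}$ cancels the LR phase and leaves $X^{s_2}Z^{s_1}R_z(\theta)\ket{\phi_{\rm in}}$ on qubit 3.

{\bf $CNOT$ gate.} Qubit 2 is at unit distance from the target input 1, the target output 3 and the control 4. Measuring it in $X$ imposes $Z_1Z_3Z_4=m$. Hence $Z_jZ_l=mZ_k$ whenever $\{j,k,l\}=\{1,3,4\}$, and the three LR factors together reduce, up to a phase, to
\begin{equation}
\prod_{k\in\{1,3,4\}}e^{-\iota\beta_kZ_k},\qquad \beta_k=\tfrac14\,(m\theta_{jl}-\theta_{kj}-\theta_{kl}).
\end{equation}
Measure qubit 1 at the angle $2\beta_1$ and undo the rotations on qubits 3 and 4. What remains is the NN protocol \cite{RB}, which gives the $CNOT$ gate up to Pauli operators.
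\end{proof}

These gadgets do not compose. Inside a larger WGS, the measured qubits of each gadget are coupled to all other gadgets, and a different construction is required.

\subsection{Universality on lattices}

The following is the main result.

\begin{theorem}
\label{thm:main}
For $d\geq2$ and $\alpha>0$ there is a constant $C=C(\alpha,d)$ with the following property. Let $n$ be a perfect square and $0<\epsilon\leq1/2$. Suppose that either
\begin{equation*}
\text{(a) }\ \alpha<d\ \text{ and $g>0$ is arbitrary},\qquad\text{or}\qquad\text{(b) }\ \alpha\geq d\ \text{ and }\ g\geq(n/\epsilon)^C .
\end{equation*}
Then the WGS on any cube of side at least $[(n/\epsilon)(g+1/g)]^C$ yields the $\sqrt n\times\sqrt n$ cluster state with error $\epsilon$. The protocol has seven rounds of measurements and uses polynomial classical processing.
\end{theorem}

Running the usual protocol \cite{RB,RBB} on the output, any circuit of $G$ one- and two-qubit gates acting on $\ket{0\cdots0}$ is implemented with fidelity at least $1-\epsilon$. For $0<\alpha<d$ and $t=\pi/J$, this takes $\mathrm{poly}(G/\epsilon)$ qubits. The inputs of the gates are here generated within the resource, as is standard in the definition of universality \cite{VdN}.

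The proof passes through an auxiliary model. A {\it $\nu$-configuration} consists of at most $\nu$ points $y_a$ in the plane, with $|y_a|\leq\nu$ and mutual distances at least $1/\nu$, carrying {\it charges} $e_a\in[1/\nu,\nu]$. Its {\it point state} has one qubit at each point and equals $\ket{\Psi[\Phi]}$ with
\begin{equation}
\Phi=\sum_{a<b}\frac{e_ae_b}{|y_a-y_b|^\alpha}Z_aZ_b .
\label{eq:point}
\end{equation}

\begin{proposition}
\label{prop:emulate}
There is $C=C(\alpha,d)$ such that the following holds for $\nu\geq2$, provided that $0<\alpha<d$ or $g\geq\nu^C$. The WGS on a cube of side at least $[\nu(g+1/g)]^C$ yields the point state of any $\nu$-configuration with error $1/\nu$, in four rounds.
\end{proposition}

\begin{proposition}
\label{prop:cluster}
For every $\alpha>0$ there is $C=C(\alpha)$ such that, for $n,\epsilon$ as in Theorem~\ref{thm:main}, the point state of an explicit $\nu$-configuration with $\nu\leq(n/\epsilon)^C$ yields the $\sqrt n\times\sqrt n$ cluster state with error $\epsilon/2$, in three rounds.
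\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the configuration of Proposition~\ref{prop:cluster}, and increase $\nu$ to $2/\epsilon$ if it is smaller. Prepare its point state by Proposition~\ref{prop:emulate} and convert it. The errors add up to at most $\epsilon$. All decisions in the two protocols are threshold tests on sums of parities, and all angles are explicit sums of polynomially many terms.
\end{proof}

The two propositions are proved in Appendices~\ref{app:emulate} and \ref{app:cluster}. Let us indicate why they hold.

{\bf Magnifying a qubit.} The total $Z$ of a compact block of $q^2$ sites is typically of order $q$. Two such blocks at distance $L$ therefore acquire a phase of order $gq^2L^{-\alpha}$, while their diameter is of order $q^{2/d}$. For $\alpha<d$, they can be strongly coupled and pointlike at the same time. The strong couplings inside a block do no harm, because they commute with the parities used in Lemmas~\ref{lem:parity} and \ref{lem:decode}. A ladder of growing blocks ties the total $Z$ of a very large block to the $Z$ of one qubit, which then behaves as if it had a large, adjustable charge.

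{\bf Removing the unwanted couplings.} Once charges are adjustable, small groups of qubits can be projected onto multipoles, whose fields decay as $r^{-\alpha-4}$. We join the multipoles into cross-shaped GHZ states, one for each vertex of the cluster. A weak monopole at the tip of each arm produces a controlled-$Z$ gate with the facing tip of the next cross.

\subsection{Limitation of one-dimensional chains}

The hypothesis $d\geq2$ cannot be dropped, even though every pair of sites in a chain interacts.

\begin{proposition}
\label{prop:chain}
For every $\alpha\geq0$ there is $C=C(\alpha)$ such that, if the WGS on a chain of $N\geq2$ sites yields the $\sqrt n\times\sqrt n$ cluster state with error $1/2$, then $\sqrt n\leq C\log^3[N(1+g)]$.
\end{proposition}

At a fixed time, a chain therefore needs $N\geq\exp(cn^{1/6})$ qubits for some $c>0$. The proof, based on a multipole expansion \cite{Greengard}, is in Appendix~\ref{app:chain}.

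\section{Imperfect measurements and disorder}
\label{sec:noise}

An unsharp measurement with elements $\lambda\ket{\eta}\!\bra{\eta}+(1-\lambda)I/2$ \cite{Ghosh} acts on the remaining qubits as a sharp one whose outcome is flipped with probability $(1-\lambda)/2$. The gates of Proposition~\ref{prop:gates} use at most two measurements, so their fidelity is at least $(1+\lambda)^2/4$ for every $\alpha$. They also remain exact under arbitrary known disorder in the LR couplings, since the proof does not use the values of the $\theta_{kl}$.

In Theorem~\ref{thm:main}, unsharpness adds at most $N(1-\lambda)/2$ to the error. If $J$ is replaced by unknown $J_{kl}$ with $|J_{kl}-J|\leq\sigma$, the Hamiltonian changes by at most $\sigma N^2/2$ in norm, which adds at most $t\sigma N^2/2$. Inverse-polynomial precision is thus sufficient. We do not claim tolerance to a constant noise rate, to which the parities of large blocks are sensitive.

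\section{Conclusion}
\label{sec:conclu}

Power-law interactions spoil the measurement patterns designed for cluster states, and earlier work quantified the resulting loss of gate fidelity. We showed that this loss is not intrinsic to the state. For $0<\alpha<d$ and $d\geq2$, the freely evolved WGS is an efficient universal resource at every nonzero time, and for $\alpha\geq d$ it becomes one at polynomially long times. Isolated gates can be made exact for all $\alpha$, whereas chains never provide cluster states efficiently.

The exponents in our construction are large and have not been optimized, so Theorem~\ref{thm:main} settles a question of principle and is not an experimental proposal. It remains open whether the WGS is universal for $\alpha\geq d$ at the fixed time $t=\pi/J$, and whether the protocol can be made fault tolerant.

\appendix

\section{From the lattice to point states}
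\label{app:emulate}

Here we prove Proposition~\ref{prop:emulate}. In the appendices, $C$, $c$ and the constants in $O(\cdot)$ depend only on $\alpha$ and $d$, and may change from line to line.

\subsection{The magnifier}

Fix $\mu\in(1,2]$, with $1+\mu^{-2}>2\alpha/d$ if $\alpha<d$. Fix an even $K\geq4$, to be chosen in Sec.~\ref{app:assemble} in terms of $\alpha$ and $\mu$ only. For $\Gamma>1$, define
\begin{equation}
q_j=\Gamma^{\mu^j}\quad(0\leq j\leq K),\qquad a_j=(gq_jq_{j-2})^{1/\alpha},\quad b_j=(gq_jq_{j-1})^{1/\alpha}\quad(2\leq j\leq K).
\end{equation}
With $\zeta=\Gamma^{-\gamma}$ for a constant $\gamma>0$, we require
\begin{equation}
q_{j-1}/q_j\leq\zeta^{1+\alpha}\quad(j\geq1),\qquad q_j^{2/d}\leq\zeta a_j\quad(j\geq2),\qquad g\geq\zeta .
\label{eq:cond}
\end{equation}
The first condition holds if $\gamma\leq(\mu-1)/(1+\alpha)$. For $\alpha<d$, we have $a_j/q_j^{2/d}=g^{1/\alpha}q_j^{\gamma_0}$ with $\gamma_0=(1+\mu^{-2})/\alpha-2/d>0$. Taking also $\gamma\leq\gamma_0/2$, the other two conditions hold once $\Gamma$ exceeds a fixed power of $1+1/g$. For $\alpha\geq d$, they hold once $g$ exceeds a fixed power of $\Gamma$. This is the only place where the two cases differ. Eq.~\eqref{eq:cond} implies
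\begin{equation}
\Gamma^{-1}\leq\zeta^{1+\alpha},\qquad a_j\leq\zeta b_j,\qquad b_j\leq\zeta a_{j+1},\qquad g\Gamma\geq\zeta^{-\alpha}.
\end{equation}

Given a small $\delta>0$ and $f\in[\delta,1]$, set $\kappa=\delta^4$ and $T=\lceil\kappa^{-3}\rceil$. Take $\Gamma$ so large that
\begin{equation}
T^2\zeta\leq\kappa^{K+1},
\label{eq:large}
\end{equation}
for which a fixed power of $1/\delta$ suffices. A {\it magnifier} consists of the following sites, with positions given along the first lattice axis:
\begin{itemize}
\item a herald $h$ at $0$ and an output qubit $o$ at $-\lceil(g\Gamma/f)^{1/\alpha}\rceil$;
\item for $2\leq j\leq K$, a block $A_j$ of the $\lceil q_j^2\rceil$ sites closest to $a_j$;
\item for $2\leq j\leq K$ and $1\leq i\leq T$, a set $B_{j,i}$ of the $\lceil q_{j-1}^2\rceil$ sites closest to $b_j(1+i\zeta)$.
\end{itemize}
The radius of $A_j$ is $O(\zeta a_j)$, and that of $B_{j,i}$ is $O(\zeta^2b_j)$. For small $\delta$, the sets are therefore disjoint and lie within $2b_K$ of the herald. Put $x_j=q_j^{-1}\sum_{l\in A_j}Z_l$.

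We measure $h$ and all $B_{j,i}$ in $X$. Let $f_j=0$ for $j<K$ and $f_K=f$. The magnifier {\it passes} if, for each $j$, the average of the parities of $B_{j,1},\dots,B_{j,T}$ is within $2\kappa$ of $e^{-2f_j^2}$. It {\it succeeds} if it passes and the herald gives $X_h=-1$.

\begin{lemma}
\label{lem:mag}
Let $\delta$ be below a suitable constant, and consider the state \eqref{eq:wgs} on the sites of one magnifier. The success probability is at least $\Gamma^{-3}$. Given success, the remaining state is symmetric, and $|x_K-fZ_o|\leq\delta$ except with probability $\delta$.
\end{lemma}

\begin{proof}
Symmetry holds because only $ZZ$ couplings and $X$ measurements occur.

{\it Step 1: simplifying the couplings.} Write the total phase as $\varphi Z_h+\Phi$, where $\varphi=\sum_lw_{hl}Z_l$. The outcome $X_h=-1$ leaves, up to a phase, the unnormalized vector $\ket\xi=\sin\varphi\,\ket{\Psi[\Phi]}$. The herald couples to $o$ with strength $(1+O(\zeta))f/\Gamma$, and to each site of $A_2$ with strength $(1+O(\zeta))/(q_2\Gamma)$. A block $A_j$ with $j\geq3$ contributes $O(1/q_{j-2})$ to $\|\varphi\|_2$, and a set $B_{j,i}$ contributes $O(1/q_j)$. Hence
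\begin{equation}
\|\varphi-\varphi'\|_2\leq CT\zeta/\Gamma,\qquad\text{where }\ \varphi'=(fZ_o+x_2)/\Gamma .
\end{equation}

Define $\Phi'$ by changing only the couplings between each $B_{j,i}$ and the sites outside it. Those to $A_j$ are set to $1/(q_jq_{j-1})$, those to $A_{j+1}$ to $1/(q_{j+1}q_{j-1})$, and all others to zero. By Eq.~\eqref{eq:cost}, the contributions to $\|\Phi-\Phi'\|_2$ are as follows.
\begin{itemize}
\item The distances from $B_{j,i}$ to $A_j$ and $A_{j+1}$ are $b_j(1+O(T\zeta))$ and $a_{j+1}(1+O(\zeta))$. These two changes cost $O(T\zeta)$.
\item Another set $B_{j,i'}$ is at distance at least $\zeta b_j/2$. It costs $O(\zeta^{-\alpha}q_{j-1}/q_j)=O(\zeta)$.
\item The qubit $o$, and each block or set $B$ with first index below $j$, has at most $2q_{j-1}^2$ sites, at distance at least $b_j/2$. It costs $O(q_{j-1}/q_j)=O(\zeta)$.
\item A block $A_l$ with $l\geq j+2$ is at distance at least $a_l/2$. It costs $O(q_{j-1}/q_{l-2})=O(\zeta)$.
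\end{itemize}
Every modified pair of sets appears in this list, so $\|\Phi-\Phi'\|_2\leq CT^2\zeta$.

Let $\ket{\xi'}=\varphi'\ket{\Psi[\Phi']}$. Bonami's lemma \cite{ODonnell} states that $\|F\|_4\leq3^{k/2}\|F\|_2$ for a polynomial $F$ of degree $k$ in independent uniform signs. Together with $|\sin u-u|\leq u^2/2$ and $\|\varphi'\|_2\leq2/\Gamma$, it gives
\begin{equation}
\big\|\ket\xi-\ket{\xi'}\big\|\leq\|\varphi-\varphi'\|_2+\tfrac12\|\varphi'\|_4^2+\|\varphi'\|_4\|\Phi-\Phi'\|_4\leq C\kappa^{K+1}/\Gamma .
\label{eq:xi}
\end{equation}

{\it Step 2: statistics of the parities.} In $\Phi'$, each $B_{j,i}$ is a probe with field $u_j/q_{j-1}$, where $u_j=x_j+x_{j+1}$ and $x_{K+1}=0$. Let $\Pr$ be the joint law, in $\ket{\Psi[\Phi']}$, of the probe outcomes and of the $z$ values of $o$ and the blocks. Under $\Pr$, $Z_o$ is uniform and independent of everything else. The weight of an event $\mathcal D$ in $\ket{\xi'}$ is $\mathbb E[\varphi'^2\mathbf 1_{\mathcal D}]$.

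Let $\mathcal E$ be the event that some $|x_j|$ exceeds $\Gamma^{1/4}$, or that some average of parities deviates from its conditional mean by more than $\kappa/2$. By Hoeffding's inequality,
\begin{equation}
\Pr(\mathcal E)\leq2K\big(e^{-\sqrt\Gamma/4}+e^{-T\kappa^2/8}\big)\leq Ce^{-1/(8\kappa)} .
\end{equation}
By Lemma~\ref{lem:parity}, the conditional mean at level $j$ is $\cos^{\lceil q_{j-1}^2\rceil}(2u_j/q_{j-1})$. Since $|\cos u-e^{-u^2/2}|\leq u^4/8$, it differs from $e^{-2u_j^2}$ by $O(1/\Gamma)$ when $|u_j|\leq2\Gamma^{1/4}$. Outside $\mathcal E$, the $j$th average is thus within $\kappa$ of $e^{-2u_j^2}$.

{\it Step 3: probability of success.} Let $\mathcal P$ be the event of passing. By the Berry-Esseen theorem, each $x_j$ is within $\kappa/8$ of $(-1)^jf$ with probability at least $c\kappa$, independently for different $j$. If this happens for all $j$ and $\mathcal E$ does not occur, the magnifier passes. Hence $\Pr(\mathcal P)\geq(c\kappa)^{K-1}-\Pr(\mathcal E)\geq\kappa^K$. Averaging over $Z_o$, the weight of $\mathcal P$ in $\ket{\xi'}$ satisfies
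\begin{equation}
p'\geq f^2\Pr(\mathcal P)/\Gamma^2\geq\delta^2\kappa^K/\Gamma^2 .
\end{equation}

{\it Step 4: correctness.} On $\mathcal P\setminus\mathcal E$ we have $|e^{-2u_j^2}-e^{-2f_j^2}|\leq3\kappa$. Therefore $|u_j^2-f_j^2|=O(\kappa)$ and $|u_j|=f_j+O(\delta^2)$. As $K$ is even, this gives $x_2=x_K+O(\delta^2)$ and $|x_K|=f+O(\delta^2)$. If in addition $|x_K-fZ_o|>\delta$, then $x_K=-fZ_o+O(\delta^2)$, and so $\varphi'^2=O(\delta^4/\Gamma^2)$. Using the Cauchy-Schwarz inequality on $\mathcal E$, the weight of passing with $|x_K-fZ_o|>\delta$ is at most
\begin{equation}
C\big[\delta^4\Pr(\mathcal P)+\Pr(\mathcal E)^{1/2}\big]/\Gamma^2\leq C\delta^2p' .
\end{equation}

Finally, the square root of any weight changes by at most $\|\ket\xi-\ket{\xi'}\|$ when $\ket{\xi'}$ is replaced by $\ket\xi$. By Eq.~\eqref{eq:xi}, this is at most $\delta\sqrt{p'}$. The true success probability is thus at least $p'/4\geq\Gamma^{-3}$, and the conditional probability of an error is $O(\delta^2)$, which is below $\delta$.
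\end{proof}

\subsection{Assembling the magnifiers}
\label{app:assemble}

Given a $\nu$-configuration, placed in a coordinate plane, let $\delta=\delta_0\nu^{-5-\alpha}$ with a small constant $\delta_0$. Choose $\Gamma$ to satisfy Eqs.~\eqref{eq:cond} and \eqref{eq:large}. It is a fixed power of $\nu(1+1/g)$ if $\alpha<d$, and of $\nu$ otherwise. Define $L$ and $\Lambda$ by
\begin{equation}
gq_K^2L^{-\alpha}=\nu^2,\qquad \Lambda=q_{K-1}/q_K=\Gamma^{-(\mu-1)\mu^{K-1}},
\end{equation}
so that $b_K=L(\nu^2\Lambda)^{1/\alpha}$. For each point $y_a$, place $M=\lceil\Gamma^4\rceil$ magnifiers with $f=e_a/\nu$. Their heralds sit at the sites nearest to $L(y_a+i\Gamma^{-5}\hat x)$, $1\leq i\leq M$, where $\hat x$ is the first unit vector. All of them fit in a cube of side $O(L\nu)$, which obeys the claimed bound.

Note that $\nu,T\leq\Gamma$. For large $K$ we have $b_K\leq L\Gamma^{-6}$. Sites of different magnifiers are then at least $L\Gamma^{-5}/2$ apart, and their couplings are $O(\nu^2\Gamma^{5\alpha}/q_K^2)$.

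Between two different magnifiers, with heralds $h$ and $h'$, we drop all couplings except those between the two top blocks $A_K$. We replace the latter by $g|h-h'|^{-\alpha}$, a relative change of $O(b_K\Gamma^5/L)$. A magnifier has $O(Tq_{K-1}^2)$ sites outside its top block. By Eq.~\eqref{eq:cost}, the total cost is at most
\begin{equation}
C\,\nu M\,\nu^2\Gamma^{5\alpha}\big[T\Lambda+\Gamma^5(\nu^2\Lambda)^{1/\alpha}\big]\leq C\big[\Gamma^{8+5\alpha}\Lambda+\Gamma^{12+5\alpha+2/\alpha}\Lambda^{1/\alpha}\big].
\end{equation}
We now fix $K$ so that the last bracket is at most $2/\Gamma$ and $b_K\leq L\Gamma^{-6}$. Both requirements involve only $\alpha$ and $\mu$.

The protocol is the following.

{\it Round 1.} Delete all sites outside the magnifiers.

{\it Round 2.} Measure all heralds and all sets $B_{j,i}$ in $X$. The remaining couplings between magnifiers commute with these measurements, so Lemma~\ref{lem:mag} applies to each magnifier independently. Every point has a successful magnifier, except with probability $\nu(1-\Gamma^{-3})^M\leq\nu e^{-\Gamma}$.

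{\it Round 3.} For each $a$, keep the first successful magnifier and delete the unmeasured qubits of the others. Let $h_a$, $o_a$ and $x^{(a)}$ be the herald, output and variable $x_K$ of the one that is kept. The state is now $e^{-\iota\Phi}\bigotimes_a\ket{\chi_a}$, with symmetric $\ket{\chi_a}$ and
\begin{equation}
\Phi=\sum_{a<b}\frac{gq_K^2\,x^{(a)}x^{(b)}}{|h_a-h_b|^\alpha}=\sum_{a<b}\frac{\nu^2\,[1+O(\nu/\Gamma)]}{|y_a-y_b|^\alpha}\,x^{(a)}x^{(b)} .
\end{equation}

{\it Round 4.} Except with probability $\nu\delta$, we have $|x^{(a)}-e_aZ_{o_a}/\nu|\leq\delta$ for all $a$. In that case $\Phi$ differs from Eq.~\eqref{eq:point}, evaluated on the $Z_{o_a}$, by at most $C\nu^{4+\alpha}(\delta+\nu/\Gamma)$. Apply Lemma~\ref{lem:decode}.

The total error is at most $C/\Gamma+\nu e^{-\Gamma}+C\nu^{4+\alpha}(\delta+\nu/\Gamma)+2\sqrt{\nu\delta}$. Since $\Gamma\geq\delta^{-2}$, this is below $1/\nu$ for small enough $\delta_0$. \qed

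\section{From point states to cluster states}
\label{app:cluster}

Here we prove Proposition~\ref{prop:cluster}. Let $\rho\geq n$ be a large integer, and set
\begin{equation}
R=\rho^2,\qquad T=\lceil\ln^2\rho\rceil,\qquad E=\tfrac{\sqrt\pi}{2}\,\rho^{2+\alpha/2},\qquad \ell=\rho^{-C_0}.
\end{equation}
A quantity is {\it negligible} if it is bounded by $\rho^C\ell^{c}$, with $C$ and $c>0$ independent of $C_0$. We choose the constant $C_0$ last, so that the sum of all negligible terms is below $1/\rho$.

\subsection{Layout}

{\it Crosses.} For each vertex $a$ of the $\sqrt n\times\sqrt n$ grid, take a cross centered at $(2R+\rho)a$. Its {\it nodes} are the $4R+1$ points at integer distance at most $R$ from the center along the two axes, and the four outermost nodes are its {\it tips}. Nodes of different crosses are at least $\rho$ apart. Each edge of the grid corresponds to one pair of facing tips at distance $\rho$, and any other two tips of different crosses are at least $R$ apart.

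{\it Atoms.} Let $\omega(v)$, $v\in\mathbb Z^2$, be the stencil of the squared discrete Laplacian. It equals $20$ at the origin, $-8$ at $(\pm1,0)$ and $(0,\pm1)$, $2$ at $(\pm1,\pm1)$, and $1$ at $(\pm2,0)$ and $(0,\pm2)$. An {\it atom} centered at $y$ consists of 13 qubits at the points $y+\ell v$, with charges $E\ell^{-4}|\omega(v)|/c_\alpha$, where $c_\alpha=\alpha^2(\alpha+2)^2$. At a tip, the central charge is increased by $E\rho^{-2}$. Each node receives $T$ atoms, displaced from it by $i\sqrt\ell\,\hat x$, $1\leq i\leq T$.

An atom is {\it aligned} if $Z_v=\tau\,\mathrm{sgn}\,\omega(v)$ for all $v$, where $\tau$ is the $Z$ of its central qubit. In the plane, $\nabla^2r^{-\alpha}=\alpha^2r^{-\alpha-2}$. By Taylor's theorem, an aligned atom therefore produces, on a unit charge at distance $r\geq1/4$ from its node, the field
\begin{equation}
E\tau\big[r^{-\alpha-4}+t_y\,\rho^{-2}r^{-\alpha}\big]+\text{negligible},
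\label{eq:field}
\end{equation}
where $t_y=1$ at tips and $t_y=0$ elsewhere. Likewise, two aligned atoms whose nodes $y,y'$ are at distance $r\geq1$ contribute to $\Phi$ the phase
\begin{equation}
E^2\tau\tau'\big[O(r^{-\alpha-8})+(t_y+t_{y'})\rho^{-2}r^{-\alpha-4}+t_yt_{y'}\rho^{-4}r^{-\alpha}\big]+\text{negligible}.
\label{eq:pair}
\end{equation}

{\it Sorting probes.} These single qubits test whether an atom is aligned. For $z\in\{\pm1\}^{13}$, let $F_z(y)=\sum_v|\omega(v)|z_v|y-v|^{-\alpha}$, and put $z^*=\mathrm{sgn}\,\omega$. If $z\neq\pm z^*$, both $F_z+F_{z^*}$ and $F_z-F_{z^*}$ diverge at some stencil point. They are thus nonzero real-analytic functions on the plane with the stencil points removed. Hence there is a point $y^*$ at which $|F_z|\neq|F_{z^*}|$ for all $z\neq\pm z^*$. Choose $c_1>0$ with $c_1|F_z(y^*)|\leq\pi/2$ for all $z$.

By continuity, there are a constant $c_2>0$ and a small disc $D$ around $y^*$ on which $|\cos(2c_1F_z)-\cos(2c_1F_{z^*}(y^*))|$ is at most $c_2$ for $z=\pm z^*$ and at least $5c_2$ for all other $z$. For an atom centered at $y$, place $T$ qubits of charge $c_1c_\alpha\ell^{4+\alpha}/E$, equally spaced along a diameter of $y+\ell D$. The atom exerts on them the field $c_1F_z$, evaluated in $D$, up to a negligible term at tips.

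{\it Link probes.} Between any two adjacent nodes of a cross, place $T$ qubits of charge $2^{-\alpha-4}\pi/(4E)$. They are equally spaced along a short segment, of constant length, through the midpoint.

Altogether this is a $\nu$-configuration with $\nu$ a fixed power of $\rho$.

\subsection{Protocol and errors}

We first drop two kinds of couplings. A sorting probe keeps only the field $c_1F_z$ of its own atom. Each of its other couplings is $O(\ell^{\alpha/2})$ or otherwise negligible. We also drop the couplings among the $4nRT$ link probes, which are at mutual distances at least $c/T$. Their sum is at most
\begin{equation}
C(nRT)^2T^\alpha/E^2\leq Cn^2T^{2+\alpha}\rho^{-\alpha}.
\end{equation}

{\it Round 1.} Measure the sorting probes in $X$. Accept an atom if the average of its $T$ outcomes is within $3c_2$ of $\cos(2c_1F_{z^*}(y^*))$. By Lemma~\ref{lem:parity} and Hoeffding's inequality, each atom is misjudged with probability at most $2e^{-cT}$. The atoms are aligned independently, each with probability $2^{-12}$. Thus, except with probability $CnRTe^{-cT}$, every node has an accepted atom and every accepted atom is aligned.

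{\it Round 2.} Keep one accepted atom at each node $y$, with central spin $\tau_y$, and delete the other atoms. The state is now a product of symmetric states, one for each cross with its link probes, multiplied by the phase that couples different crosses.

We bound this phase for two given crosses, with all atoms aligned. Seen from a node or link probe of one cross, the nodes of the other satisfy $\sum r^{-p}\leq C\rho^{1-p}$ for each fixed $p\geq2$, since they lie on two lines with unit spacing. By Eq.~\eqref{eq:field}, the terms involving link probes add up to at most
\begin{equation}
CRT\big(\rho^{-\alpha-3}+\rho^{-\alpha-2}\big)\leq CT\rho^{-\alpha}.
\end{equation}
In Eq.~\eqref{eq:pair}, the last term for facing tips equals $E^2\rho^{-4-\alpha}\tau\tau'=(\pi/4)\tau\tau'$. All other terms add up to at most
\begin{equation}
CE^2\big(R\rho^{-\alpha-7}+\rho^{-\alpha-5}+\rho^{-4}R^{-\alpha}\big)\leq C\big(\rho^{-1}+\rho^{-\alpha}\big).
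\end{equation}
Both bounds hold up to negligible terms. Using Eq.~\eqref{eq:cost2}, we replace the whole phase between crosses by
\begin{equation}
\Phi=\frac\pi4\sum_{\text{facing tips }y,y'}\tau_y\tau_{y'} .
\label{eq:tips}
\end{equation}
After this replacement, link probes couple only to the atoms of their own cross.

{\it Round 3.} Let $o_a$ be the central qubit of the central atom of cross $a$. Measure all other qubits in $X$. For the analysis, take the link probes first.

By Eq.~\eqref{eq:field}, a link probe between $y$ and $y'$ feels the field $\varphi=\frac\pi4(\tau_y+\tau_{y'}+\Delta)$. At the exact midpoint, the $r^{-\alpha-4}$ terms of the other nodes, on the same line and on the perpendicular line, contribute to $|\Delta|$ at most
\begin{equation}
2\sum_{j\geq1}(2j+1)^{-4}+2\sum_{j\geq1}(2j)^{-4}<0.17 .
\end{equation}
The tip monopoles contribute $O(\rho^{-2})$. The gradient of the field is bounded uniformly in $R$ near the midpoint, so $|\Delta|\leq1/2$ if the segment carrying the probes is short enough. Each outcome then has mean
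\begin{equation}
\cos2\varphi=-\tau_y\tau_{y'}\cos(\pi\Delta/2),\qquad\cos(\pi\Delta/2)\geq1/\sqrt2 .
\end{equation}
A majority vote therefore determines $\tau_y\tau_{y'}$, with error probability at most $e^{-T/4}$. Since a cross is connected, we learn signs $\varsigma_y$ such that $\tau_y=\varsigma_yZ_{o_a}$ for every node $y$ of every cross $a$, except with probability $CnRTe^{-cT}$.

On this event, Eq.~\eqref{eq:tips} equals $\Phi^*=\frac\pi4\sum_{\langle ab\rangle}\pm Z_{o_a}Z_{o_b}$, where the sum runs over the edges of the grid and the signs are known. The state of each cross is still symmetric, so Lemma~\ref{lem:decode} yields $\ket{\Psi[\Phi^*]}$. As $e^{\mp\iota\pi ZZ/4}$ is a controlled-$Z$ gate up to $z$ rotations, this is the cluster state.

The probability $CnRTe^{-cT}$ decays faster than any power of $\rho$. The total error is thus at most $Cn^2T^{2+\alpha}\rho^{-\min(1,\alpha)}$, which is below $\epsilon/2$ when $\rho$ is a sufficiently large fixed power of $n/\epsilon$. \qed

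\section{Entanglement bound for chains}
\label{app:chain}

Here we prove Proposition~\ref{prop:chain}. Let $P\geq1+\log_2N$ be an integer, and fix a cut of the chain. Label the sites to its left by $u\geq1$ and those to its right by $v\geq0$, so that their distance is $u+v$. For $2^i\leq u<2^{i+1}$, write $u=2^{i-1}(3+p_u)$ with $|p_u|\leq1$. The binomial series gives
\begin{equation}
(u+v)^{-\alpha}=\sum_{j\geq0}c_{ij}(v)\,p_u^j,\qquad|c_{ij}(v)|\leq\Big|\binom{-\alpha}{j}\Big|3^{-j}\leq C2^{-j}.
\end{equation}
Truncate it to $j<P$. The phase across the cut then depends on the left spins only through at most $P^2$ moments $\sum_{2^i\leq u<2^{i+1}}p_u^jZ_u\in[-N,N]$. Round each moment to a multiple of $2^{-P}$. Truncation and rounding change the phase by at most $CgN^22^{-P}$, and the rounded moments take at most $\chi=2^{3P^3}$ joint values. The WGS is therefore within $CgN^22^{-P}$ of a state of Schmidt rank at most $\chi$ across this cut.

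If the Schmidt weights beyond rank $\chi$ sum to $\epsilon_k$ at cut $k$, there is a single vector of rank at most $\chi$ across all cuts, at squared distance at most $2\sum_k\epsilon_k$ \cite{VC}. With $P=O(\log[N(1+g)])$, we thus obtain a normalized state of this kind within $1/4$ of the WGS. Run on this state, the protocol has error at most $3/4$. Some sequence of outcomes then gives fidelity at least $1/4$ with the cluster state, and local measurements do not increase Schmidt ranks.

On the other hand, the $\sqrt n\times\sqrt n$ grid has rank-width $\sqrt n-1$ \cite{Jelinek}. For any linear ordering of its vertices, some cut therefore has an adjacency block of binary rank at least $\sqrt n-1$. Across that cut, the cluster state has at least $2^{\sqrt n-1}$ nonzero Schmidt coefficients, all equal \cite{Hein}. Its fidelity with a state of rank $\chi$ is at most $\chi2^{1-\sqrt n}$, and hence $\sqrt n\leq3+3P^3$. \qed

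\end{document}
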